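\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\FF{{\mathbb F}}
\newcommand\CC{{\mathbb C}_\infty}
\newcommand\pp{{\mathfrak p}}
\newcommand\qq{{\mathfrak q}}
\newcommand\PP{{\mathfrak P}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Proj{\operatorname{Proj}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\res{\operatorname{res}}
\newcommand\depth{\operatorname{depth}}
\newcommand\Fr{\operatorname{Fr}}

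\title{Drinfeld modular forms and the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ring of Drinfeld modular forms of level $T$ over $\FF_q[T]$ is Cohen--Macaulay
in every rank, and Basson, Breuer and Pink asked whether this is typical.
We prove the Cohen--Macaulay property for all principal congruence subgroups
and all parabolic subgroups of prime level, in every rank and over every global
function field. For the module of cusp forms we prove it for all congruence subgroups.
For the ring, it fails at arbitrarily deep intermediate levels as soon as the rank is three.
The main tools are a Bezoutian of Eisenstein series and a building-like complex of
cusp forms resolving the canonical module.
\end{abstract}

\maketitle

\section{Introduction, definitions and main results}

\subsection{Definitions}

Let $F$ be a global function field of characteristic $p$ with constant field $\FF_q$,
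and let $A$ be its ring of functions regular away from a fixed place $\infty$.
Write $K$ for the completion of $F$ at $\infty$, and $\CC$ for the completed
algebraic closure of $K$. For $0\neq a\in A$ put $\deg a:=\dim_{\FF_q}A/aA$.

Fix a projective $A$-module $Y$ of rank $r\geq1$, and let $V:=Y\otimes_A F$. The set
$$
\Omega(V):=\{\text{injective $K$-linear maps } z:V\otimes_F K\rightarrow\CC\}
$$
is the cone over {\it Drinfeld's period domain}. We regard a vector $v\in V$ as the function
$z\mapsto z(v)$, and let $GL(V)$ act on functions by $(\gamma f)(z):=f(z\circ\gamma)$.

For a nonzero ideal $N\subset A$, let $\Gamma(N)$ be the kernel of $GL(Y)\rightarrow GL(Y/NY)$.
A {\it congruence subgroup} is a subgroup $\Gamma\subset GL(Y)$ containing some $\Gamma(N)$.
It is {\it fine} if its image in $GL(Y/\pp Y)$ is a $p$-group for some maximal ideal $\pp$.
Since $A^\times=\FF_q^\times$, fine groups lie in $SL(Y)$. Examples are $\Gamma(N)$ for
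$N\neq A$, and the group $\Gamma_1(\pp)$ of elements that are upper unitriangular in a fixed
basis of $Y/\pp Y$.

Given a hyperplane $H\subset V$ and a vector $e\notin H$, write $z=(s,z')$, where $s:=z(e)$
and $z'\in\Omega(H)$ is the restriction of $z$. Say that $z$ {\it tends to infinity along $H$}
if $z'$ stays fixed and the distance from $s$ to $z'(H\otimes K)$ tends to infinity.
A {\it Drinfeld modular form} of weight $k$ and type $m$ for $\Gamma$ is a rigid holomorphic
function $f:\Omega(V)\rightarrow\CC$ that satisfies
$$
f(cz)=c^{-k}f(z)\ \text{ for }c\in\CC^\times,
\qquad
\det(\gamma)^m\,\gamma f=f\ \text{ for }\gamma\in\Gamma,
$$
and stays bounded as $z$ tends to infinity along any hyperplane. It is a {\it cusp form} if
all of these limits are zero. This is the homogeneous version of the definition of
Basson, Breuer and Pink \cite[\S\S5--6]{BBP}.

Summing over all weights, let $M(\Gamma)$ be the graded ring of modular forms of type $0$, let
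$S(\Gamma,m)$ be its module of cusp forms of type $m$, and let $S(\Gamma):=S(\Gamma,0)$.
The ring $M(\Gamma)$ is a finitely generated normal domain of dimension $r$, and
$\Proj M(\Gamma)$ is the {\it Satake compactification} of a Drinfeld modular variety
\cite{BBP,Pink}. Recall that a finitely generated graded $M(\Gamma)$-module is
{\it maximal Cohen--Macaulay} if it is free over the polynomial ring on one,
and then on every, homogeneous system of parameters.

\subsection{The question}

For $r\leq2$, normality makes $M(\Gamma)$ Cohen--Macaulay. In higher rank
the basic example is $A=\FF_q[T]$ and $\Gamma=\Gamma(T)$. Here $M(\Gamma)$ is isomorphic to the ring
generated by the reciprocals of the nonzero $\FF_q$-linear forms in $r$ variables,
which Pink and Schieder \cite{PS} showed to be Cohen--Macaulay. Its subrings for
$\Gamma_1(T)$, $SL_r(\FF_q[T])$ and $GL_r(\FF_q[T])$ are polynomial rings, as in Dickson's theorem.
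Basson, Breuer and Pink \cite[\S17]{BBP} ask whether the Cohen--Macaulay property is an accident of
small level or holds in general.

The closest further result that we know is due to Pink \cite{Pink2}. For $A=\FF_q[T]$ and $N=(T^n)$ he
determined the structure of $S(\Gamma(N))$, working inside an explicit ring whose normalization
is $M(\Gamma(N))$. The three theorems below answer the question for every $A$ and every rank.

\subsection{Cusp forms}

For cusp forms the answer is always positive. The following will be proven in
Section~\ref{bezout-section}.

\begin{theorem}
\label{cusp-theorem}
For every congruence subgroup $\Gamma$ and every type $m$, the $M(\Gamma)$-module $S(\Gamma,m)$
is maximal Cohen--Macaulay.

Furthermore, suppose that the image of $\Gamma$ in $GL(Y/aY)$ is a $p$-group for some nonconstant
$a\in A$. Then $M(\Gamma)$ has a system of parameters $\theta_1,\ldots,\theta_r$ consisting of
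Eisenstein series of weight one, and $S(\Gamma)$ has a $\CC[\theta_1,\ldots,\theta_r]$-basis
consisting of Poincar\'e series of weight $r$.
\end{theorem}

\subsection{Principal and parabolic levels}

Our main result, proven in Section~\ref{exact-section}, concerns the ring itself.

\begin{theorem}
\label{ring-theorem}
Suppose that $\Gamma\subset GL(Y)$ contains, with index prime to $p$, either $\Gamma(N)$
for a proper nonzero ideal $N$, or $\Gamma_1(\pp)$ for a maximal ideal $\pp$.
Then $M(\Gamma)$ is Cohen--Macaulay.
\end{theorem}

The index of $\Gamma_1(\pp)$ in $GL(Y)$ is prime to $p$. Thus the theorem applies to $GL(Y)$,
to $SL(Y)$, and to the preimage of every parabolic subgroup of $GL(Y/\pp Y)$.

\begin{corollary}
\label{vanishing-corollary}
For $r\geq2$ and $\Gamma$ as in Theorem~\ref{ring-theorem}, the Satake compactification
$\overline X=\Proj M(\Gamma)$ is Cohen--Macaulay. One has $H^i(\overline X,\mathcal O(k))=0$
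for $0<i<r-1$ and all integers $k$, and also for $i=r-1$ and $k\geq1$.
\end{corollary}

\subsection{Intermediate levels}

Some hypothesis on $\Gamma$ is needed in Theorem~\ref{ring-theorem}, and fineness is not enough.
Section~\ref{failure-section} proves the following.

\begin{theorem}
\label{failure-theorem}
Let $a\in A$ be nonconstant.
\begin{enumerate}
\item[(i)] If $r\geq3$, there is a group $\Gamma(a^2)\subset\Gamma\subset\Gamma(a)$ with
$\depth M(\Gamma)=2$.
\item[(ii)] If $r\geq4$, there is a group $\Gamma(a^2)\subset\Gamma\subset\Gamma(a)$ for which
$\Proj M(\Gamma)$ is not Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Both bounds on $r$ are sharp, because normal rings of dimension at most two are Cohen--Macaulay.

\subsection{A word about the method}

Our model is an argument of Reiner and Stanton \cite[\S10]{RS}, which extends one of Kuhn and
Mitchell \cite{KM}. To show that a module of $GL_n(\FF_q)$-covariants is free over the Dickson algebra,
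they place it at the end of a complex that comes from the Tits building and whose other
terms are understood. They obtain exactness from a combinatorial contraction, which is
available for a Borel subgroup, and reach the whole group by averaging over an index prime to $p$.

We apply this plan to the canonical module $\omega$ of $M(\Gamma)$, constructing an exact sequence
$$
0\rightarrow\omega\rightarrow S(\Gamma)\,dz\rightarrow D_{r-1}\rightarrow\cdots\rightarrow D_0\rightarrow0
$$
in which $D_j$ is a sum of modules of cusp forms of rank $j$. Theorem~\ref{cusp-theorem} controls the
terms. Complexes of frames take the place of the shelling of the building, and averaging
again handles the larger groups.

\tableofcontents

\section{Making sense of the boundary}
\label{boundary-section}

We collect here the facts that we need from the literature, and use them to identify
the canonical module.

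\subsection{Exponentials and expansions}

If a subgroup $L\subset\CC$ meets every disc in a finite set, then
$\exp_L(x):=x\prod_{0\neq\lambda\in L}(1-x/\lambda)$ is entire and additive, has derivative $1$,
and satisfies
\begin{equation}
\label{log-derivative}
\frac1{\exp_L(x)}=\sum_{\lambda\in L}\frac1{x+\lambda}.
\end{equation}
For nonconstant $a\in A$, the {\it coefficient forms} $g_i\in M(GL(Y))$ are defined by
$$
\exp_{z(Y)}(ax)=\phi_a(\exp_{z(Y)}(x)),\qquad
\phi_a(x)=ax+\sum_{i=1}^{r\deg a}g_i(z)\,x^{q^i}.
$$
Set $g_i:=0$ for $i>r\deg a$. Comparing coefficients shows that the $g_i$ and the coefficients of
$\exp_{z(Y)}$ are polynomials in each other, by formulae independent of $Y$ and $r$.
As $z$ tends to infinity along $H$, the series $\exp_{z(Y)}$ tends coefficientwise to
$\exp_{z'(Y\cap H)}$. Hence $g_i$ tends to the form $g_i$ for $Y\cap H$.

The elements of $\Gamma\cap SL(Y)$ that fix $H$ pointwise are the maps $e\mapsto e+\lambda$ for
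$\lambda$ in a group $L\subset H$ commensurable with $Y\cap H$. Put
$$
u:=1/\exp_{z'(L)}(s).
$$
For fixed $z'$, one has $u\rightarrow0$ exactly when $z$ tends to infinity along $H$.
A modular form has an expansion $f=\sum_{n\geq0}f_n(z')u^n$ for small $u$, with holomorphic
coefficients $f_n$. It is a cusp form if and only if $f_0=0$ for all $H$; see \cite[\S\S4--6]{BBP}.

\subsection{The affine cone}

The next theorem restates, for the affine cone, results of Pink \cite{Pink} and of
Basson, Breuer and Pink \cite[\S\S8--11]{BBP}. Part (b) rests on work of Kapranov \cite{Kapranov}
and H\"aberli \cite{Haberli}.

\begin{theorem}
\label{cone-theorem}
Let $\Gamma$ be fine, and let $X:=\Spec M(\Gamma)$.
\begin{enumerate}
\item[(a)] $M(\Gamma)$ is the section ring of an ample line bundle on a normal irreducible projective
variety of dimension $r-1$. Evaluation identifies $\Gamma\backslash\Omega(V)$ with the
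analytification of a dense open set $X^\circ\subset X$.
\item[(b)] For each $H$, the map to $X$ given by the expansions in $(u,z')$ is \'etale along $u=0$.
The images of the loci $u=0$ lie in $X\setminus X^\circ$, and cover it up to a subset of codimension
at least two in $X$.
\item[(c)] $M(\Gamma)$ is finite over the subring generated by the $g_i$. The locus in $X$ where
$g_i=0$ for all $i>\deg a$ has dimension at most one.
\end{enumerate}
\end{theorem}

Part (c) expresses that the generalized Drinfeld module on the Satake compactification has positive rank
everywhere, and rank one at only finitely many points. When $r=1$ a fine group is trivial,
$M(\Gamma)=\CC[1/s]$, and the theorem is immediate. For arbitrary $\Gamma$, the ring $M(\Gamma)$
consists of the invariants of a finite group acting on some $M(\Gamma(N))$, so it too is normal and
finite over the ring of the $g_i$.

\subsection{The canonical module}

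Fix a basis of $V$, giving coordinates $z_1,\ldots,z_r$ on $\Omega(V)$, and let
$dz:=dz_1\wedge\cdots\wedge dz_r$. For fine $\Gamma$ define
$$
\omega(\Gamma):=\{f\,dz:\ f\in M(\Gamma)\text{ has }f_0=f_1=0\text{ along every }H\}.
$$
If $f$ has weight $k$, we give $f\,dz$ the degree $k-r$.

\begin{proposition}
\label{canonical-prop}
For fine $\Gamma$, the graded canonical module of $M(\Gamma)$ is $\omega(\Gamma)$.

Furthermore, let $\theta_1,\ldots,\theta_r$ be a homogeneous system of parameters with
$J:=\det(\partial\theta_j/\partial z_i)\neq0$, and let $R:=\CC[\theta_1,\ldots,\theta_r]$.
Then $J\in M(\Gamma)$, and the trace between the fraction fields of $M(\Gamma)$ and $R$ satisfies
\begin{equation}
\label{trace-integral}
\Tr(ff'/J)\in R\qquad\text{for all }f,f'\in S(\Gamma).
\end{equation}
\end{proposition}

\begin{proof}
Since $\exp_{z'(L)}$ has derivative $1$, one has
\begin{equation}
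\label{double-pole}
ds\wedge dz'=-u^{-2}\,du\wedge dz'.
\end{equation}
Hence the Jacobian $J$ of any $r$ homogeneous elements $\theta_j$ of $M(\Gamma)$ is holomorphic in $u$.
It is $\Gamma$-invariant because $\Gamma\subset SL(Y)$, so it is a modular form. By
Theorem~\ref{cone-theorem}(a) some choice has $J\neq0$. Thus
$dz=J^{-1}d\theta_1\wedge\cdots\wedge d\theta_r$ is a rational $r$-form on $X$. It has neither
zeros nor poles on $X^\circ$. By \eqref{double-pole} and Theorem~\ref{cone-theorem}(b), it has a double pole
along each divisor in $X\setminus X^\circ$. As $X$ is normal, $\omega(\Gamma)$ is therefore the module of
rational $r$-forms that are regular in codimension one, which is the canonical module.

For a finite separable map from a normal variety to affine space, the trace takes such
$r$-forms to regular $r$-forms. This is the equality of the Dedekind and K\"ahler differents in codimension
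one; see \cite[\S10]{Kunz}. Applying it to $ff'dz\in\omega(\Gamma)$ gives \eqref{trace-integral}.
\end{proof}

\section{Eisenstein and Poincar\'e series}
\label{series-section}

Two remarks on convergence will be used repeatedly. First, a family in $\CC$ with only finitely many
terms above any positive bound is summable, and may be regrouped at will. Second, a finite-dimensional
space of functions is closed under pointwise limits, because evaluation at suitable points
identifies it with some $\CC^n$.

Let $\|\cdot\|$ be the maximum norm on $V\otimes K$ in our basis. Call a subset of $\Omega(V)$
{\it bounded} if on it $|z(v)|/\|v\|$ lies between two positive constants, uniformly in $v\neq0$.
A limit of holomorphic functions that is uniform on bounded sets is holomorphic.

\subsection{Parameters of weight one}

By an {\it Eisenstein series} for $\Gamma$ we mean a sum
$$
\sum_{y\in a^{-1}Y\setminus Y}\frac{\psi(y)}{y},
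$$
where $0\neq a\in A$ and $\psi:a^{-1}Y/Y\rightarrow\CC$ is $\Gamma$-invariant. It converges uniformly on
bounded sets, and its terms stay uniformly bounded as $z$ tends to infinity along a hyperplane.
So it is a modular form of weight one.

\begin{proposition}
\label{parameter-prop}
If the image of $\Gamma$ in $GL(Y/aY)$ is a $p$-group, with $a$ nonconstant, then $M(\Gamma)$ has
a system of parameters consisting of Eisenstein series $\theta_1,\ldots,\theta_r$ with
nonzero Jacobian $J$.
\end{proposition}

\begin{proof}
Let $n:=r\deg a$. There is a chain of $\Gamma$-stable $\FF_q$-subspaces
$$
Y=Y_0\subset Y_1\subset\cdots\subset Y_n=a^{-1}Y,\qquad Y_i=Y_{i-1}\oplus\FF_qv_i,
$$
with $\Gamma$ acting trivially on each $Y_i/Y_{i-1}$. Following the level $T$ construction in \cite{PS},
consider the Eisenstein series
$$
E_i:=\sum_{y\in v_i+Y_{i-1}}\frac1y=\frac1{\exp_{z(Y_{i-1})}(z(v_i))}.
$$
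Comparing zeros gives $\exp_{z(Y_i)}=\exp_{z(Y_{i-1})}-E_i^{q-1}\exp_{z(Y_{i-1})}^q$, and hence
$$
\phi_a=a\cdot(x-E_n^{q-1}x^q)\circ\cdots\circ(x-E_1^{q-1}x^q).
$$
Thus the $g_i$ are polynomials in the $E_i$, and $M(\Gamma)$ is finite over $\CC[E_1,\ldots,E_n]$.

The coefficients $\alpha_i$ of $\exp_{z(Y)}(x)=x+\sum_{i\geq1}\alpha_ix^{q^i}$ are then also polynomials
in the $E_i$. For $y\in Y$, differentiating the identity $\exp_{z(Y)}(z(y))=0$ gives
$dy=-\sum_{i\geq1}y^{q^i}d\alpha_i$. So the $dE_i$ span the cotangent space at each point of $\Omega(V)$.
Consequently $r$ general linear combinations of the $E_i$ have both required properties.
\end{proof}

\subsection{Poincar\'e series}

Let $\Gamma$ be fine. For nonzero vectors $v_1,\ldots,v_k$ that span $V$, with repetitions allowed,
define the {\it Poincar\'e series}
$$
P_\Gamma(v_1,\ldots,v_k):=\sum_{\gamma\in\Gamma}\frac1{(\gamma v_1)\cdots(\gamma v_k)}.
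$$

\begin{proposition}
\label{poincare-prop}
This series converges uniformly on bounded sets to a cusp form of weight $k$.
The linear span of all Poincar\'e series is stable under multiplication by Eisenstein series.
\end{proposition}

\begin{proof}
All $\gamma v_i$ lie in one lattice $b^{-1}Y$, so their norms are bounded below. Since the $v_i$ span,
only finitely many $\gamma$ have all $\|\gamma v_i\|$ below a given bound. This proves convergence.

As $z$ tends to infinity along $H$, the value $|z(y)|$ is bounded below for $0\neq y\in b^{-1}Y\cap H$,
and tends to infinity uniformly for $y\in b^{-1}Y\setminus H$. Each denominator has a factor outside $H$,
so the sum tends to zero.

Lastly, the product of $P_\Gamma(v_1,\ldots,v_k)$ with $\sum_y\psi(y)/y$ is the pointwise convergent sum
$\sum_y\psi(y)P_\Gamma(v_1,\ldots,v_k,y)$. The Poincar\'e series of weight $k+1$ span a
finite-dimensional space, which therefore contains this sum.
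\end{proof}

\section{Why are the cusp forms free?}
\label{bezout-section}

We will exhibit dual generating sets for $S(\Gamma)$ under the pairing in \eqref{trace-integral}.
For complete intersections such sets come from a {\it Bezoutian}, as in Scheja and Storch \cite{SS}.
Our rings need not be complete intersections, but one can form a Bezoutian on $\Omega(V)$ and
then sum it over $\Gamma$.

\subsection{The Bezoutian}

Let $\Gamma$ and $\theta_j=\sum_y\psi_j(y)/y$ be as in Proposition~\ref{parameter-prop}, and write
$\theta:=(\theta_1,\ldots,\theta_r)$. Denoting by $y_i\in F$ the coordinates of $y$, define for
$z,w\in\Omega(V)$
$$
b_{ij}(z,w):=\sum_y\frac{\psi_j(y)\,y_i}{z(y)\,w(y)},\qquad
\beta(z,w):=\det\big(b_{ij}(z,w)\big)_{i,j=1}^r.
$$
The terms of $b_{ij}$ are $O(1/\|y\|)$, so the sum converges. Termwise one has
$$
\theta_j(z)-\theta_j(w)=\sum_{i=1}^r(w_i-z_i)\,b_{ij}(z,w),\qquad
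b_{ij}(z,z)=-\frac{\partial\theta_j}{\partial z_i}.
$$
Therefore, whenever $\theta(z)=\theta(w)$,
\begin{equation}
\label{bezout-values}
\beta(z,w)=\begin{cases}(-1)^rJ(w)&\text{ if }z=w,\\0&\text{ otherwise.}\end{cases}
\end{equation}

\begin{proposition}
\label{kernel-prop}
The sum $\kappa(z,w):=\sum_{\gamma\in\Gamma}\beta(z\circ\gamma,w)$ converges, and
$$
\kappa(z,w)=\sum_{i=1}^n h_i(z)\,h_i^*(w)
$$
for finitely many $h_i,h_i^*$ in the span $\mathcal P$ of the Poincar\'e series of weight $r$.
\end{proposition}

\begin{proof}
Expanding the determinant by multilinearity in its columns gives
\begin{equation}
\label{bezout-expansion}
\beta(z\circ\gamma,w)=\sum_{\mathbf y}\frac{c(\mathbf y)}{\prod_jz(\gamma y^j)\prod_jw(y^j)},
\qquad c(\mathbf y):=\det(\mathbf y)\prod_j\psi_j(y^j).
\end{equation}
Here $\mathbf y=(y^1,\ldots,y^r)$ runs over the ordered bases of $V$ inside $a^{-1}Y\setminus Y$.
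Put $\|\mathbf y\|:=\prod_j\|y^j\|$. Since $\det(\gamma\mathbf y)=\det(\mathbf y)$, one has
$|\det(\mathbf y)|\leq\min(\|\mathbf y\|,\|\gamma\mathbf y\|)$. Thus for fixed $z,w$, the term indexed by
$(\gamma,\mathbf y)$ is at most a constant divided by $\max(\|\mathbf y\|,\|\gamma\mathbf y\|)$.
Bounding this maximum leaves finitely many pairs of bases $(\mathbf y,\gamma\mathbf y)$, and such a pair
determines $\gamma$. So the double sum over $(\gamma,\mathbf y)$ converges.

The group $\Gamma$ permutes the bases freely and preserves $c$. Regrouping therefore gives
$$
\kappa(z,w)=\sum_{\mathbf y\bmod\Gamma}c(\mathbf y)\,P_\Gamma(\mathbf y)(z)\,P_\Gamma(\mathbf y)(w).
$$
Hence $\kappa$ lies in the finite-dimensional space $\mathcal P$ as a function of either variable.
Expand $\kappa(\cdot,w)$ in a basis $h_1,\ldots,h_n$ of $\mathcal P$. Each coefficient $h_i^*(w)$ is
a fixed linear combination of finitely many values $\kappa(z,w)$, and so $h_i^*\in\mathcal P$.
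\end{proof}

\subsection{Freeness, and averaging}

\begin{proof}[Proof of Theorem~\ref{cusp-theorem}]
Start with the second assertion, keeping the notation above and letting $R:=\CC[\theta]$.
The map $\theta:X\rightarrow\mathbb A^r$ is finite. For $z$ outside a proper closed subset of $X$,
the fibre through $z$ lies in $X^\circ$ and avoids the zeros of $J$. The trace is then computed by
summing over this fibre. Represent its points by $w^1,\ldots,w^d\in\Omega(V)$.

The group $\Gamma$ acts freely on $\Omega(V)$, because each $z$ is injective. So $z\circ\gamma=w^l$
holds for exactly one pair $(\gamma,l)$. For $f\in S(\Gamma)$, equation \eqref{bezout-values} now gives
$$
\sum_{l=1}^d\frac{\kappa(z,w^l)\,f(w^l)}{J(w^l)}=(-1)^rf(z).
$$
By Proposition~\ref{kernel-prop}, this says that
$$
f=(-1)^r\sum_{i=1}^n\Tr(fh_i^*/J)\,h_i.
$$
The maps $f\mapsto\Tr(fh_i^*/J)$ are $R$-linear, and take values in $R$ by \eqref{trace-integral}.
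Thus the $h_i$ generate $S(\Gamma)$, and the surjection $R^n\rightarrow S(\Gamma)$ splits.
A finitely generated graded projective $R$-module is free. Since $S(\Gamma)$ is generated in the single
weight $r$ by $\mathcal P$, every $\CC$-basis of $\mathcal P$ is an $R$-basis.

Now let $\Gamma$ be arbitrary. Choose a nonconstant $a$ with $\Gamma(a)\subset\Gamma$, and let
$\Gamma'\subset\Gamma$ be the preimage of a Sylow $p$-subgroup of $\Gamma/\Gamma(a)$. The case just
proven applies to $\Gamma'$. As $M(\Gamma')$ is finite over $M(\Gamma)$, the module $S(\Gamma')$ is maximal
Cohen--Macaulay over $M(\Gamma)$. The averaging operator
\begin{equation}
\label{averaging}
f\longmapsto\frac1{[\Gamma:\Gamma']}\sum_{\gamma\in\Gamma/\Gamma'}\det(\gamma)^m\,\gamma f
\end{equation}
is an $M(\Gamma)$-linear projection of $S(\Gamma')$ onto $S(\Gamma,m)$. A direct summand of a maximal
Cohen--Macaulay module is maximal Cohen--Macaulay.
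\end{proof}

\begin{corollary}
\label{span-corollary}
For every fine $\Gamma$, the Poincar\'e series span $S(\Gamma)$ over $\CC$.
\end{corollary}

\begin{proof}
For $\Gamma'$ as above, combine Theorem~\ref{cusp-theorem} with Proposition~\ref{poincare-prop}.
The projection \eqref{averaging} sends each Poincar\'e series for $\Gamma'$ to a multiple of the
corresponding series for $\Gamma$.
\end{proof}

\begin{remark}
In the situation of Proposition~\ref{parameter-prop}, the theorem says that $S(\Gamma)$ is an
{\it Ulrich module} of rank one. For finite hyperplane arrangements, a rank one Ulrich sheaf on the
reciprocal linear space was found by Kummer and Vinzant \cite{KV}. One may view $S(\Gamma)$ as an analogue
for the infinite arrangement $Y$, taken modulo $\Gamma$.
\end{remark}

\section{A building complex of cusp forms}
\label{complex-section}

Our goal here is to assemble the cusp forms of all ranks $j\leq r$ into a complex.
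Its differential is that of the Orlik--Solomon complex, or of Lusztig's sequence of Steinberg
modules \cite{Lusztig}, carried over to Poincar\'e series.

\subsection{Marked lattices}

We treat the two cases of Theorem~\ref{ring-theorem} in parallel. In the {\it principal case} $N$ is a
proper nonzero ideal, and in the {\it flag case} $N=\pp$ is maximal. Write $\bar A:=A/N$ and
$\bar\Lambda:=\Lambda/N\Lambda$.

\begin{definition}
A {\it marked lattice} is a projective $A$-module $\Lambda$ of rank $j$, with $0\leq j\leq r$, together with
\begin{enumerate}
\item[$\bullet$] in the principal case, a split injection $\iota:\bar\Lambda\rightarrow\bar A^r$;
\item[$\bullet$] in the flag case, subspaces $0=U_0\subset U_1\subset\cdots\subset U_r=\bar\Lambda$ with
$\dim_{\bar A}U_i/U_{i-1}\leq1$, and a chosen generator of each nonzero $U_i/U_{i-1}$. The $j$ indices $i$ with
$U_i\neq U_{i-1}$ are the {\it jumps}.
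\end{enumerate}
\end{definition}

There are finitely many isomorphism classes, since $A$ has finite class group. The group $\Aut(\Lambda)$ of
a nonzero marked lattice is a fine congruence subgroup of $GL(\Lambda)$, of the form $\Gamma(N)$ or
$\Gamma_1(\pp)$. For a hyperplane $H\subset\Lambda\otimes F$, the direct summand $\Lambda\cap H$ inherits a
marking: one restricts $\iota$, or intersects the $U_i$ with $\overline{\Lambda\cap H}$ and keeps the
generators of the quotients that remain nonzero.

\begin{proposition}
\label{extension-prop}
For hyperplanes $H,H'$, every isomorphism of marked lattices $\alpha:\Lambda\cap H'\rightarrow\Lambda\cap H$
extends to an element of $\Aut(\Lambda)$.
\end{proposition}

\begin{proof}
The reduction of $\alpha$ extends to an automorphism $\sigma$ of $\bar\Lambda$ preserving the marking.
In the principal case take $\sigma=1$. In the flag case, choose a vector representing the generator at the
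one jump missing from the two sublattices, and let $\sigma$ fix it. In both cases $\det\sigma=1$.

Write $\Lambda=(\Lambda\cap H')\oplus I'=(\Lambda\cap H)\oplus I$. Taking determinants shows that $I'\cong I$,
so $\alpha$ extends to some $\gamma\in GL(\Lambda)$. After rescaling on $I'$ we may assume $\det\gamma=1$.
Then $\bar\gamma^{-1}\sigma$ has determinant $1$ and fixes $\overline{\Lambda\cap H'}$ pointwise. It is thus a
transvection given by a map $\bar I'\rightarrow\overline{\Lambda\cap H'}$. Lift this map to
$I'\rightarrow\Lambda\cap H'$, obtaining a transvection $\tau$ of $\Lambda$. Then $\gamma\tau$ extends $\alpha$
and reduces to $\sigma$.
\end{proof}

\subsection{The terms}

For a marked lattice of rank $j\geq1$, let
$$
D(\Lambda):=S(\Aut(\Lambda))\,dz,
$$
a space of $j$-forms on $\Omega(\Lambda\otimes F)$. In rank $0$ let $D(0):=\CC$. Since $\Aut(\Lambda)$ acts
trivially on $D(\Lambda)$, isomorphic marked lattices have canonically isomorphic spaces $D(\Lambda)$,
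and we identify these. Define
$$
D_j:=\bigoplus_{[\Lambda]\text{ of rank }j}D(\Lambda),
$$
where the sum runs over isomorphism classes.

Fix a nonconstant $a\in A$, and let $Q$ be a graded polynomial ring on $r\deg a$ variables. Let its
$i^{th}$ variable act on $D(\Lambda)$ as multiplication by the coefficient form $g_i$ of $\Lambda$.
Theorems~\ref{cusp-theorem} and \ref{cone-theorem}(c), applied in rank $j$, show that $D_j$ is a finitely
generated $Q$-module with
\begin{equation}
\label{term-depth}
\depth_QD_j\geq j.
\end{equation}

Call $\eta$ an {\it elementary form} on $\Lambda\otimes F$ if it is a scalar multiple of
$dz/(v_1\cdots v_k)$, where the $v_i$ are nonzero vectors spanning $\Lambda\otimes F$.
By Corollary~\ref{span-corollary}, the space $D(\Lambda)$ is spanned by the sums
$$
P_\Lambda(\eta):=\sum_{\gamma\in\Aut(\Lambda)}\gamma\eta.
$$

\subsection{The differential}

Given a hyperplane $H$, write an elementary form as $\eta=g(s,z')\,ds\wedge dz'$, and put
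$$
\res_H\eta:=\Big(\lim_{s\rightarrow\infty}s\,g(s,z')\Big)\,dz'.
$$
This vanishes unless exactly one $v_i$ lies outside $H$. In that case
$\eta=\frac{dv_i}{v_i}\wedge\eta'$ for an elementary form $\eta'$ on $H$, and $\res_H\eta=\eta'$.
In matroid language such a $v_i$ is a {\it coloop} of the list $v_1,\ldots,v_k$. There are at most $j$ coloops.

\begin{proposition}
\label{differential-prop}
There are degree-preserving $Q$-linear maps $\partial:D_j\rightarrow D_{j-1}$ with
\begin{equation}
\label{boundary-formula}
\partial P_\Lambda(\eta)=\sum_HP_{\Lambda\cap H}(\res_H\eta).
\end{equation}
They satisfy $\partial^2=0$, and the kernel of $\partial$ on $D(\Lambda)$ is $\omega(\Aut(\Lambda))$.
\end{proposition}

\begin{proof}
Let $\Gamma:=\Aut(\Lambda)$. Fix $H$, and let $\Gamma_H\cong L$ be its pointwise stabilizer in $\Gamma$.
Define $\rho_H$ on $D(\Lambda)$ by taking the coefficient of $u^1$:
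$$
\rho_H(f\,ds\wedge dz'):=f_1(z')\,dz'.
$$
We claim that
\begin{equation}
\label{first-coefficient}
\rho_HP_\Lambda(\eta)=\sum_{\gamma\in\Gamma_H\backslash\Gamma}\res_H(\gamma\eta).
\end{equation}

Fix $z'$, and abbreviate $W:=z'(H\otimes K)$ and $\exp:=\exp_{z'(L)}$. Write
$\gamma\eta=g(s)\,ds\wedge dz'$. The rational function $g$ vanishes at infinity and has its poles in $W$, so
$g=\sum_{x\in W,\,n\geq1}c_{x,n}(s-x)^{-n}$ is a finite sum. The coset $\Gamma_H\gamma$ contributes
$\sum_{\lambda\in z'(L)}g(s+\lambda)$ to the Poincar\'e series. By \eqref{log-derivative}, the sum
$\sum_\lambda(s+\lambda-x)^{-n}$ is the coefficient of $t^{n-1}$ in
$$
\frac1{\exp(s-x-t)}=\frac u{1-u\exp(x+t)}=u+u^2\exp(x+t)+\cdots.
$$
Hence the contribution of this coset has $u$-coefficient $\sum_xc_{x,1}=\lim_{s\rightarrow\infty}sg(s)$.

It remains to justify adding these coefficients. Since $W/z'(L)$ is compact, $\exp(W)$ is bounded. So all
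the contributions are holomorphic on one disc $|u|\leq\epsilon$. For small $\epsilon\in|\CC^\times|$, the distance from
$s$ to $W$ lies between two positive constants on the circle $|u|=\epsilon$. By the same compactness,
this circle is the image of a bounded subset of $\Omega(\Lambda\otimes F)$. The Poincar\'e series
converges uniformly there, which proves \eqref{first-coefficient}.

A coset $\Gamma_H\gamma$ is determined by $H':=\gamma^{-1}H$ together with the restriction
$\alpha:\Lambda\cap H'\rightarrow\Lambda\cap H$ of $\gamma$, and one has
$\res_H(\gamma\eta)=\alpha(\res_{H'}\eta)$. By Proposition~\ref{extension-prop}, every pair $(H',\alpha)$ with
$\alpha$ an isomorphism of marked lattices occurs. So the right side of \eqref{first-coefficient} is
the component of the right side of \eqref{boundary-formula} in the summand $D(\Lambda\cap H)$.

Thus $\rho_H$ takes values in $D(\Lambda\cap H)$. We may define $\partial$ on $D(\Lambda)$ as the
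direct sum of the $\rho_H$, using one $H$ for each isomorphism class of marked lattices $\Lambda\cap H$.
This map satisfies \eqref{boundary-formula}, and its kernel consists of the cusp forms with $f_1=0$
along every $H$. It is $Q$-linear because $f_0=0$ and the constant term of $g_i$ is the form $g_i$ of
$\Lambda\cap H$.

Lastly, deleting one coloop from a list leaves exactly the other coloops. Deleting two of them in the two
possible orders gives opposite signs, so $\partial^2=0$.
\end{proof}

\section{Homological interpretation of the canonical module}
\label{exact-section}

\subsection{Frames}

A {\it frame} of length $\ell\geq0$ for a marked lattice $\Lambda$ is a sequence $w=(w_1,\ldots,w_\ell)$ of
\begin{enumerate}
\item[$\bullet$] in the principal case, vectors in $\bar A^r$ for which
$(w,\iota):\bar A^\ell\oplus\bar\Lambda\rightarrow\bar A^r$ is a split injection;
\item[$\bullet$] in the flag case, distinct indices in $\{1,\ldots,r\}$ that are not jumps.
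\end{enumerate}
A frame makes $Ae_1\oplus\cdots\oplus Ae_\ell\oplus\Lambda$ into a marked lattice $w\Lambda$. In the principal case
its marking is $(w,\iota)$. In the flag case one adds $\bar e_l$ to $U_i$ for all $i\geq w_l$, and takes it as
the generator at the new jump $w_l$. The set of frames depends only on the isomorphism class of $\Lambda$, and
a frame for $\Lambda$ is also a frame for each $\Lambda\cap H$.

Let $\Fr_\ell(\Lambda)$ be the $\CC$-vector space having the frames of length $\ell$ as a basis, with differential
$$
\delta(w_1,\ldots,w_\ell):=\sum_{l=1}^\ell(-1)^{l-1}(w_1,\ldots,\widehat{w_l},\ldots,w_\ell).
$$
This is the augmented chain complex of a regular cell complex, in which frames of length $\ell$ are cells of
dimension $\ell-1$. If $\Lambda$ has rank $j$, that cell complex is $(r-j-2)$-connected. In the principal case
this is van der Kallen's theorem \cite[Theorem 2.6]{vdK} on sequences in $\bar A^r$ that extend a given
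unimodular sequence of length $j$; it applies with this bound because $\bar A$ is semilocal.
In the flag case it is the theorem of Farmer \cite{Farmer} and Bj\"orner and Wachs \cite{BW} on injective
words in $r-j$ letters. Consequently
\begin{equation}
\label{frame-acyclic}
H_\ell(\Fr_\bullet(\Lambda))=0\qquad\text{for }\ell<r-j.
\end{equation}

\begin{theorem}
\label{acyclic-theorem}
The complex $D_r\rightarrow D_{r-1}\rightarrow\cdots\rightarrow D_0\rightarrow0$ is exact at $D_j$ for all $j<r$.
\end{theorem}

\begin{proof}
We factor the identity map of $D_\bullet$ through a complex with no homology below degree $r$. Let
$$
\mathcal C:=\bigoplus_{[\Lambda]}\bigoplus_{\ell\geq0}\Fr_\ell(\Lambda)\otimes D(\Lambda),\qquad
d(w\otimes x):=\delta w\otimes x+(-1)^\ell\,w\otimes\partial x,
$$
where a summand has homological degree $\ell$ plus the rank of $\Lambda$. Filter $\mathcal C$ by the rank of
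$\Lambda$. The successive quotients are sums of the complexes $\Fr_\bullet(\Lambda)\otimes D(\Lambda)$.
By \eqref{frame-acyclic} these have no homology in total degree below $r$, and so neither does $\mathcal C$.
The terms with $\ell=0$ form a subcomplex equal to $D_\bullet$.

Define $\mu:\mathcal C\rightarrow D_\bullet$ by
$$
\mu(w\otimes P_\Lambda(\eta)):=P_{w\Lambda}(\xi\wedge\eta),\qquad
\xi:=\frac{de_1}{e_1}\wedge\cdots\wedge\frac{de_\ell}{e_\ell}.
$$
To see that $\mu$ is well defined, regard $\Aut(\Lambda)$ as a subgroup of $\Aut(w\Lambda)$ fixing the $e_l$,
and regroup:
$$
P_{w\Lambda}(\xi\wedge\eta)=\sum_{\gamma\in\Aut(w\Lambda)/\Aut(\Lambda)}\gamma\big(\xi\wedge P_\Lambda(\eta)\big).
$$
The right side depends only on $P_\Lambda(\eta)$, and does so linearly.

The coloops for $\xi\wedge\eta$ are the $e_l$ together with the coloops for $\eta$. Deleting $e_l$ gives
the marked lattice for the frame with $w_l$ omitted, and the sign $(-1)^{l-1}$. Deleting a coloop for $\eta$
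with hyperplane $H$ gives the marked lattice $w(\Lambda\cap H)$ and the form $(-1)^\ell\xi\wedge\res_H\eta$.
Hence \eqref{boundary-formula} shows that $\partial\mu=\mu d$. Since $\mu$ is the identity on the
subcomplex $D_\bullet$, the theorem follows.
\end{proof}

\subsection{Isolating one component}

The top term $D_r$ is a sum over several marked lattices, whereas we are interested in only one of them.

\begin{proposition}
\label{component-prop}
The image $\partial D(\Lambda)\subset D_{r-1}$ is the same for all marked lattices $\Lambda$ of rank $r$.
\end{proposition}

\begin{proof}
In rank $r$ a marking determines a generator of $\bigwedge^r\bar\Lambda$. Isomorphism classes of invertible
$A$-modules with a generator modulo $N$ form the {\it ray class group} of $A$ modulo $N$. This group is finite,
and is generated by the classes of the primes outside any finite set containing the divisors of $N$.

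The class of $\bigwedge^r\Lambda$ in this group determines the marked lattice $\Lambda$ up to isomorphism.
Indeed, by Steinitz's theorem, and after rescaling by a unit on a rank one summand, an isomorphism of
determinants is induced by an isomorphism of modules. The two markings then differ by an element of
$SL(\bar\Lambda)$, and $SL(\Lambda)\rightarrow SL(\bar\Lambda)$ is surjective.

Fix an elementary form $\eta$ on $\Lambda\otimes F$. Let $H_1,\ldots,H_n$, with $n\leq r$, be the hyperplanes
on which it has nonzero residue. Take a prime $\qq\nmid N$ with $|A/\qq|>r$. The images of the modules
$\qq^{-1}\Lambda\cap H_i$ are hyperplanes in the $A/\qq$-vector space $\qq^{-1}\Lambda/\Lambda$, and there
are too few of them to cover it. Choose $y\in\qq^{-1}\Lambda$ whose class avoids them all, and put
$\Lambda':=\Lambda+Ay$. Then
$$
\Lambda'\cap H_i=\Lambda\cap H_i\ \text{ for all }i,\qquad
\bar\Lambda'=\bar\Lambda,\qquad
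\textstyle\bigwedge^r\Lambda'=\qq^{-1}\bigwedge^r\Lambda.
$$
Give $\Lambda'$ the marking of $\Lambda$. By \eqref{boundary-formula} one has
$\partial P_{\Lambda'}(\eta)=\partial P_\Lambda(\eta)$.

Repeating this step, one can move the determinant into any prescribed ray class. Thus
$\partial P_\Lambda(\eta)$ lies in $\partial D(\Lambda'')$ for every marked lattice $\Lambda''$ of rank $r$.
The $P_\Lambda(\eta)$ span $D(\Lambda)$, so all of these images contain one another.
\end{proof}

\subsection{The Cohen--Macaulay property}

\begin{proof}[Proof of Theorem~\ref{ring-theorem}]
First let $\Gamma$ equal $\Gamma(N)$ or $\Gamma_1(\pp)$, and mark $Y$ so that $\Aut(Y)=\Gamma$.
Proposition~\ref{differential-prop}, Theorem~\ref{acyclic-theorem} and Proposition~\ref{component-prop} give an
exact sequence of $Q$-modules
\begin{equation}
\label{resolution}
0\rightarrow\omega(\Gamma)\rightarrow D(Y)\rightarrow D_{r-1}\rightarrow\cdots\rightarrow D_0\rightarrow0.
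\end{equation}
Let $Z_j$ be the module of cycles in degree $j$, so that $Z_0=D_0$ and $Z_r=\omega(\Gamma)$. The depth lemma
\cite[Proposition 1.2.9]{BH} and \eqref{term-depth} give
$$
\depth Z_j\geq\min(j,\ 1+\depth Z_{j-1}).
$$
By induction $\depth Z_j\geq j$. As $M(\Gamma)$ is finite over $Q$, it follows that $\omega(\Gamma)$ is a
maximal Cohen--Macaulay $M(\Gamma)$-module.

Let $R\subset M(\Gamma)$ be generated by a homogeneous system of parameters. By
Proposition~\ref{canonical-prop}, the module $\Hom_R(M(\Gamma),R)$ is isomorphic to $\omega(\Gamma)$, and so is
free over $R$. A normal domain that is finite over $R$ is a reflexive $R$-module. Hence $M(\Gamma)$ is the dual
of a free module, and is free.

In general, $\Gamma$ contains a group $\Gamma'$ of the kind just treated, with index prime to $p$.
The operator \eqref{averaging} with $m=0$ makes $M(\Gamma)$ a direct summand of the finite
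$M(\Gamma)$-module $M(\Gamma')$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{vanishing-corollary}]
The variety $\overline X$ is Cohen--Macaulay because $M(\Gamma)$ is. For $i\geq1$, the space
$H^i(\overline X,\mathcal O(k))$ is the degree $k$ part of the local cohomology
$H^{i+1}_{\mathfrak m}(M(\Gamma))$ at the irrelevant ideal. This vanishes for $i+1<r$.
For fine $\Gamma$, the degree $k$ part of $H^r_{\mathfrak m}(M(\Gamma))$ is dual to the degree $-k$ part of
$\omega(\Gamma)$. The latter is zero for $k\geq1$ by Corollary~\ref{span-corollary}, since Poincar\'e series have
weight at least $r$. The remaining groups follow by taking direct summands.
\end{proof}

\begin{example}
Let $A=\FF_q[T]$ and $N=(T)$, in the principal case. Marked lattices of rank $j$ correspond to
$j$-dimensional subspaces of $\FF_q^r$. By \cite{PS}, each $D(\Lambda)$ has Hilbert series
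$q^{\binom j2}/(1-t)^j$. So \eqref{resolution} and the $q$-binomial theorem give
$$
\Hilb(\omega(\Gamma(T)),t)
=\sum_{j=0}^r(-1)^{r-j}\left[\begin{matrix}r\\j\end{matrix}\right]_q\frac{q^{\binom j2}}{(1-t)^j}
=\prod_{i=0}^{r-1}\frac{q^i-1+t}{1-t}.
$$
Replacing $t$ by $1/t$ and multiplying by $(-1)^r$ recovers the known series
$$
\Hilb(M(\Gamma(T)),t)=\prod_{i=0}^{r-1}\frac{1+(q^i-1)t}{1-t}.
$$
\end{example}

\section{The failure at intermediate levels}
\label{failure-section}

The obstruction here is the one familiar from modular invariant theory, due to
Ellingsrud and Skjelbred \cite{ES}. We use it in the form given by Kemper \cite{Kemper}.

Let $\nu\in\End(Y)$ be nonzero modulo $a$, and suppose that $\gamma\in SL(Y)$ satisfies
$\gamma\equiv1+a\nu\bmod a^2$. Then $\gamma$ has order $p$ modulo $a^2$. Let $\Gamma\subset\Gamma(a)$ be
generated by $\gamma$ and $\Gamma(a^2)$, and put
$$
M':=M(\Gamma(a^2)),\qquad M:=M(\Gamma)=(M')^\gamma,\qquad I:=(1+\gamma+\cdots+\gamma^{p-1})M'.
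$$
The {\it transfer ideal} $I$ is an ideal of $M$. It equals $(\gamma-1)^{p-1}M'$, so it lies in $(\gamma-1)M'$.

\begin{proposition}
\label{obstruction-prop}
Let $\PP'$ be a prime of $M'$ containing $(\gamma-1)M'$, and let $\PP:=\PP'\cap M$. Then $IM_\PP$ is a proper
ideal containing no $M_\PP$-regular sequence of length three.
\end{proposition}

\begin{proof}
Certainly $I\subset\PP$. Localize both rings at $\PP$, and suppose that $x_1,x_2,x_3\in I$ is an $M$-regular
sequence. Write $x_i=(\gamma-1)b_i$ with $b_i\in M'$. The elements $c_{ij}:=x_ib_j-x_jb_i$ are
$\gamma$-invariant, and
$$
x_1c_{23}-x_2c_{13}+x_3c_{12}=0.
$$
Regularity gives $c_{12}=x_1c_2-x_2c_1$ with $c_1,c_2\in M$, that is, $x_1(b_2-c_2)=x_2(b_1-c_1)$.
Since $M\subset M'$ is a finite extension of normal domains, $x_1,x_2$ is also $M'$-regular. Hence
$b_1-c_1=x_1h$ for some $h\in M'$. Applying $\gamma-1$ gives $(\gamma-1)h=1$, contrary to the
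hypothesis on $\PP'$.
\end{proof}

For $v\in V\setminus Y$, let $E_v:=\sum_{y\in v+Y}1/y$. By \eqref{log-derivative},
\begin{equation}
\label{torsion-product}
\phi_a(x)=ax\prod_{0\neq v\in a^{-1}Y/Y}(1-E_v\,x).
\end{equation}

\begin{proposition}
\label{transfer-prop}
If $v\in a^{-1}Y/Y$ and $\nu v\neq0$, then $E_v\in I$.
\end{proposition}

\begin{proof}
One has $aE_v=\sum_wE_w$, summed over the $w\in a^{-2}Y/Y$ with $aw=v$. On this set $\gamma$ acts by
$w\mapsto w+\nu v$, so all of its orbits have size $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{failure-theorem}]
For (i), choose $\nu$ to permute a basis of $Y/aY$ cyclically. Its trace is zero modulo $a$, so $1+a\nu$ lies in
$SL(Y/a^2Y)$ and lifts to some $\gamma\in SL(Y)$. Since $\nu$ is invertible modulo $a$,
Proposition~\ref{transfer-prop} and \eqref{torsion-product} show that $I$ contains every $g_i$.
By Theorem~\ref{cone-theorem}(c), the radical of $I$ is the irrelevant ideal. Apply
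Proposition~\ref{obstruction-prop} with $\PP'$ the irrelevant ideal of $M'$. It gives $\depth M\leq2$, and
normality gives equality.

For (ii), write $Y=Y^1\oplus\cdots\oplus Y^r$ with summands of rank one. Let $\nu$ kill $Y^1$ and, for $i\geq2$, map $Y^i$ into
$Y^{i-1}$, isomorphically modulo $a$. Take $\gamma:=1+a\nu$. The kernel of $\nu$ on $a^{-1}Y/Y$ has
$q^{\deg a}$ elements. So Proposition~\ref{transfer-prop} and \eqref{torsion-product} show that $g_i\in I$
for all $i>\deg a$. By Theorem~\ref{cone-theorem}(c), the height of $I$ is at least $r-1\geq3$.

The constant term $f_0$ of any $f\in M'$ along a hyperplane $H$ is invariant under the principal congruence
subgroup of level $a^2$ for $Y\cap H$. It is also integral over the coefficient forms of $Y\cap H$, and so is again
a modular form. We may therefore take constant terms repeatedly, along the subspaces spanned by
$Y^1\oplus\cdots\oplus Y^i$ for $i=r-1,\ldots,1$. This gives a graded homomorphism from $M'$ to the ring of
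modular forms for $Y^1$. Let $\PP'$ be its kernel.

The prime $\PP'$ does not contain $g_{\deg a}$, so it defines a point of $\Proj M'$. It contains $(\gamma-1)M'$,
because $\gamma$ preserves the flag and fixes $Y^1$ pointwise. By Proposition~\ref{obstruction-prop}, the ideal
$IM_\PP$ has grade at most two, although its height is at least three. So $M_\PP$ is not Cohen--Macaulay.
Since $\Gamma$ is fine, $\Spec M$ with its vertex removed is a $\mathbb G_m$-bundle over $\Proj M$.
Hence $\Proj M$ is not Cohen--Macaulay either.
\end{proof}

\section{Questions}

\subsection{Parabolic subgroups of composite level}

Is $M(\Gamma)$ Cohen--Macaulay when $\Gamma$ is the preimage of a parabolic subgroup of $GL(Y/NY)$ and $N$ is not
prime? Our proof does not extend directly. With flags at two different primes, the frames are ordered placements
of non-attacking rooks, and these complexes are not connected enough for \eqref{frame-acyclic}.

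\subsection{A formula for the depth}

For any fine $\Gamma$ one can sum the modules of cusp forms over the $\Gamma$-orbits of subspaces of $V$, with
a differential modelled on \eqref{boundary-formula}. Is the homology of this complex dual to the local cohomology of
$M(\Gamma)$? If so, is there a topological criterion for the Cohen--Macaulay property, like that of Reisner for
face rings?

\subsection{Explicit bases}

Which Poincar\'e series form a basis in Theorem~\ref{cusp-theorem}? For $\Gamma(T)$ there are $q^{\binom r2}$
basis elements, one for each apartment of the finite Tits building through a fixed chamber. A description of
this kind at every level might lead to an explicit basis of $M(\Gamma(N))$ over a system of parameters.

\end{document}
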